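# Stability under arbitrary random scaling: semigroups, point processes and unique factorisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random scaling on a commutative semigroup is a Markov semigroup that distributes over addition, thinning being the basic example. We show that every random scaling determines a cone with a deterministic scaling, and that a Cox-type construction maps the strictly stable laws on this cone bijectively onto the stable laws on the semigroup. We then characterise the point processes that are stable under an arbitrary branching operation, a problem left open by Zanella and Zuyev. No condition is placed on moments, criticality or the form of the motion. Every stable process has a unique spectral and LePage representation, and each of its terms factorises uniquely into a Poisson system of clans and single clans. The conjectured Cox structure fails in general, but holds at the level of clans under a weak dispersal condition. Under an $L\log L$ condition the cone is computed from the mean semigroup. Finally, a countable semigroup admits a continuous contracting scaling if and only if it has unique factorisation, and we list all stable laws for all such scalings on finitely generated semigroups.

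## 1. Introduction

A law is stable if it is reproduced when independent copies are added and rescaled. In its strict form, with exponent $\alpha>0$, the property reads

$$t^{1/\alpha}\circ\xi'+(1-t)^{1/\alpha}\circ\xi''\overset{\mathcal D}{=}\xi,\qquad 0<t<1, \tag{1}$$

where $\xi',\xi''$ are independent copies of $\xi$. For Lévy, $\circ$ was multiplication by a number. Sharpe [19] allowed one-parameter groups of matrices, and Davydov, Molchanov and Zuyev [6] developed the theory for deterministic scalings on general cones.

On a discrete space the operation $\circ$ has to be random. Steutel and van Harn [20] solved (1) on $\mathbb Z_+$ for binomial thinning. Branching processes replace thinning in [22], and vectors are treated in [21]. Davydov, Molchanov and Zuyev [7] solved (1) for thinning of point processes: the solutions are the Cox processes directed by strictly stable random measures. They also treated semigroups with a basis, and gave examples indicating that a basis is indispensable.

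Zanella and Zuyev [23] proved that the associative and distributive operations on point processes are the branching operations, in which the points move, die and reproduce independently. They solved (1) for subcritical branching without motion and in some examples with motion. They left the general case open and conjectured that the solutions are Cox processes directed by branching-stable random measures.

Two questions thus remain from this line of work. What are the stable laws for a general random scaling? Which discrete semigroups can be scaled at all? This paper answers both.

In Section 2 we attach to any random scaling a cone $\mathbb K$ with a deterministic scaling. The solutions of (1) correspond bijectively to the strictly stable laws on $\mathbb K$ (Theorem 2). For thinning, $\mathbb K$ is the cone of Radon measures.

Sections 3 and 4 contain the main result, the solution of (1) for a general branching operation. Theorem 6 gives the spectral and LePage representations, and Theorem 8 describes their terms through a unique factorisation of $\mathbb K$. We deduce that stable processes are Cox cluster processes under a weak dispersal condition. Under this condition the conjecture of [23] holds for operations that come from a superprocess, but an example shows that it fails for others.

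The cone $\mathbb K$ is an entrance boundary, and we do not compute it for every operation. Already for thinning combined with a Markov motion, it is the cone of entrance laws of that motion. Section 5 shows that under an $L\log L$ condition branching adds nothing to this linear problem.

In Section 6 we prove that a discrete scaling forces the existence of a basis. For a finite basis we compute $\mathbb K$ without assumptions on moments or irreducibility, which yields an explicit list of all stable laws (Theorem 16).

Several tools are borrowed. The decomposition of entrance laws is due to Dynkin [8]. Poisson systems of clans, and their construction from the mean semigroup, come from the equilibrium theory of branching systems [9, 12, 14]. That theory is mostly concerned with finite intensities, which stable processes typically lack. Invariant laws without this restriction are studied in [15] for independent particles and in [3] for branching Brownian motion. Labelling the classes of a random partition by uniform variables is a device of Aldous [1]. Polar decompositions of homogeneous measures are treated in [10]. For a single type, our spectral formula is close to Maillard's description of $\lambda$-invariant measures [17].

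## 2. Random scalings and their cones

Let $S$ be a standard Borel space with a measurable, commutative and associative addition and a neutral element $0$.

**Definition 1.** A *scaling* on $S$ is a jointly measurable semigroup $(P_t)_{t\ge0}$ of probability kernels, with $P_0$ the identity, such that

$$P_t(0,\cdot)=\delta_0,\qquad P_t(s+s',\cdot)=P_t(s,\cdot)*P_t(s',\cdot).$$

If $\xi$ has law $\nu$, then $e^{-t}\circ\xi$ denotes an element with law $\nu P_t$. We call $\xi$ and $\nu$ *$\alpha$-stable* if (1) holds.

By a *cone* we mean such a semigroup with a measurable action $(a,k)\mapsto a\cdot k$ of the group $(0,\infty)$ by automorphisms. A solution of (1) for this action is called *strictly $\alpha$-stable* ($\mathrm{St}\alpha\mathrm S$).

An *entrance law* is a family $\mu=(\mu_t)_{t\in\mathbb R}$ of probability laws on $S$ with $\mu_{t+u}P_u=\mu_t$ for $u\ge0$. Thus $t$ is the time remaining until the present, and we refer to it as the *level*. The set $\mathbb E$ of entrance laws is convex and carries the operations

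$$(\mu*\mu')_t=\mu_t*\mu'_t,\qquad (a\cdot\mu)_t=\mu_{t+\log a}.$$

Each $\mu\in\mathbb E$ is determined by $\mu_0,\mu_1,\dots$ and defines a Markov chain $\dots,\xi_2,\xi_1,\xi_0$ with kernel $P_1$ and marginals $\mu_n$. Put $\mathcal F_m=\sigma(\xi_n:n\ge m)$ and $\mathcal F_\infty=\bigcap_m\mathcal F_m$.

We use the following result [8, Sections 9–10]. The extreme points of $\mathbb E$ form a Borel set $\mathbb K$, and they are exactly the entrance laws with trivial $\mathcal F_\infty$. Every $\mu\in\mathbb E$ equals $\mathbf E\zeta$ for a random element $\zeta$ of $\mathbb K$ whose law is unique. One may take for $\zeta$ the entrance law of the chain conditioned on $\mathcal F_\infty$. We call $\zeta$ the *directing element* of $\mu$.

For $k\in\mathbb K$, let $\Pi_k$ be a random element of $S$ with law $k_0$. For random $\zeta$, the element $\Pi_\zeta$ has conditional law $\zeta_0$ given $\zeta$.

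**Theorem 2.** *The set $\mathbb K$ is a cone. A random element $\xi$ of $S$ is $\alpha$-stable if and only if $\xi\overset{\mathcal D}{=}\Pi_\zeta$ for a $\mathrm{St}\alpha\mathrm S$ random element $\zeta$ of $\mathbb K$. The law of $\zeta$ is determined by that of $\xi$.*

*Proof.* Take independent chains with entrance laws $k,k'\in\mathbb K$. By distributivity, their sum is a chain with entrance law $k*k'$. For bounded functions $F,F'$ of the two chains,

$$\mathbf E[FF'\mid\mathcal F_m\vee\mathcal F_m']=\mathbf E[F\mid\mathcal F_m]\,\mathbf E[F'\mid\mathcal F_m']\to\mathbf EF\,\mathbf EF'. \tag{2}$$

So the pair has a trivial tail, and $k*k'\in\mathbb K$. The map $\mu\mapsto a\cdot\mu$ is an affine bijection of $\mathbb E$ that respects convolution. It therefore restricts to an automorphism of $\mathbb K$.

*Necessity.* For $0<s\le1$ let $\nu^s$ be the law of $s^{1/\alpha}\circ\xi$. Scaling both sides of (1) gives $\nu^s*\nu^{s'}=\nu^{s+s'}$ when $s+s'\le1$. The formula $\nu^s=(\nu^{s/n})^{*n}$, $n\ge s$, extends this family to a convolution semigroup, and $\nu^sP_u=\nu^{s\exp(-\alpha u)}$. Hence $\mu_t=\nu^{\exp(\alpha t)}$ is an entrance law, and

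$$(a\cdot\mu)*(a'\cdot\mu)=\mu\qquad\text{if } a^\alpha+a'^{\alpha}=1. \tag{3}$$

Let $\zeta$ direct $\mu$, and let $\zeta',\zeta''$ be independent copies of it. The element $(a\cdot\zeta')*(a'\cdot\zeta'')$ lies in $\mathbb K$ and has mean $\mu$ by (3). By uniqueness it has the law of $\zeta$.

*Sufficiency and uniqueness.* If $\zeta$ is $\mathrm{St}\alpha\mathrm S$, then $\mu=\mathbf E\zeta$ satisfies (3). At level $0$ this is (1) for $\mu_0$. It also gives $\mu_{(\log n)/\alpha}=\mu_0^{*n}$ for all $n$. So $\mu_0$ determines $\mu$, and hence the law of $\zeta$. ∎

**Example 3.** If $S$ is itself a cone, then $\mathbb K=S$. For thinning of point processes, $\mathbb K$ is the cone of Radon measures and $\Pi_k$ is the Poisson process with intensity $k$; see Theorem 13. In this case Theorem 2 is the Cox representation of [7].

## 3. Stability for branching operations

Let $X$ be a locally compact second countable Hausdorff space and $\mathcal N$ the set of locally finite counting measures on it. Throughout, $B$ denotes a compact subset of $X$. A *branching operation* is given by a measurable family of point processes $e^{-t}\circ\delta_x$, the descendants at time $t$ of a particle at $x$. Different particles evolve independently, and the semigroup property is assumed.

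An infinite configuration may lose local finiteness. Let $S$ be the set of $\varphi\in\mathcal N$ such that $e^{-n}\circ\varphi\in\mathcal N$ a.s. for all integers $n\ge1$. This is a Borel semigroup, closed under taking subconfigurations. Every solution of (1) lies in $S$ a.s. Our only standing assumption is

**(A)** if $\varphi\in S$, then $e^{-t}\circ\varphi\in\mathcal N$ a.s. for every $t>0$.

It makes the operation a scaling on $S$. It is automatic if the operation acts on all of $\mathcal N$. By the Borel–Cantelli lemma, it also holds if for all $t$ and $B$ there is a compact $B'$ with $\inf_{x\in B}\mathbf P\{(e^{-t}\circ\delta_x)(B')>0\}>0$.

Given a measurable $f:X\to[0,1]$, *flag* each particle at $x$ independently with probability $f(x)$. For a law $\nu$ on $\mathcal N$ with probability generating functional (p.g.fl.) $G_\nu$, put

$$\nu[f]=-\log G_\nu[1-f],$$

so that $e^{-\nu[f]}$ is the probability that no particle is flagged. Let $V_tf(x)$ be the probability that $e^{-t}\circ\delta_x$ contains a flagged particle. Then $(\nu P_t)[f]=\nu[V_tf]$.

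A *test function* is such an $f$ with compact support and $\sup f<1$; for these, $\nu[f]<\infty$. Fix continuous test functions $f_1,f_2,\dots$ whose p.g.fl. values determine laws and weak convergence. The map

$$\ell(\mu)=(\mu_n[f_j])_{n\ge0,\,j\ge1}$$

is a Borel injection of $\mathbb E$ into a countable power of $\mathbb R_+$, and it turns convolution into addition. We now write $(\Phi_n)$ for the chain. By reverse martingale convergence,

$$\prod_{x\in\Phi_m}\big(1-V_{m-n}f(x)\big)\longrightarrow e^{-\zeta_n[f]}\quad\text{a.s. as } m\to\infty. \tag{4}$$

**Lemma 4.** *(i) A countable convolution of elements of $\mathbb K$ belongs to $\mathbb K$ if it is locally finite at all levels $n\in\mathbb Z$. (ii) If $\mu,\mu'\in\mathbb E$ and $\mu*\mu'\in\mathbb K$, then $\mu\in\mathbb K$.*

*Proof.* The argument in (2) applies to countably many independent chains, which gives (i). For (ii), let $\zeta$ direct $\mu$. The extreme point $\mu*\mu'$ is the mean of $\zeta*\mu'$, so $\zeta*\mu'=\mu*\mu'$ a.s. Applying $\ell$ and subtracting gives $\zeta=\mu$. ∎

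The *marked operation* acts on $X\times[0,1]$. Positions evolve as before, and each particle passes its mark to its descendants. For a marked chain $\tilde\Phi$ and a Borel set $A\subset[0,1]$, write $\Phi^A_n=\tilde\Phi_n(\cdot\times A)$.

**Lemma 5.** *Let $\tilde\Phi$ have an extreme entrance law. Then $\Phi^A$ has an entrance law $k^A\in\mathbb K$, and the chains corresponding to disjoint sets are independent. In particular, $A\mapsto\ell(k^A)$ is countably additive.*

*Proof.* The sequence $\Phi^A$ is a chain for the unmarked operation. Its tail is contained in that of $\tilde\Phi$, so it is trivial. For disjoint sets, the parts of the chains below level $m$ are conditionally independent given $(\tilde\Phi_n)_{n\ge m}$. Let $m\to\infty$ and use tail triviality. ∎

We need a unit sphere in $\mathbb K$. Put

$$F_j(k,r)=\int_0^r\big(1-e^{-(a\cdot k)_0[f_j]}\big)\frac{\mathrm da}{a}.$$

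Let $\mathbb K_0$ consist of those $k\ne0$ for which $F_j(k,r)<\infty$ for all $j$ and all finite $r$. If $k\ne0$, then $k_t\neq\delta_0$ for all large $t$, so there is a least $j$ with $F_j(k,\infty)>0$. For this $j$ and $k\in\mathbb K_0$, define $1/\|k\|$ as the least $r$ with

$$F_j(k,r)=\tfrac12\min\{1,F_j(k,\infty)\}.$$

Since $F_j(a\cdot k,r)=F_j(k,ar)$, we have $\|a\cdot k\|=a\|k\|$. So $\mathbb K_0$ is identified with $\mathbb S\times(0,\infty)$, where $\mathbb S=\{k:\|k\|=1\}$. Let $\theta_\alpha(\mathrm dr)=\alpha r^{-\alpha-1}\mathrm dr$.

**Theorem 6 (Spectral and LePage representations).** *A point process $\Phi$ is $\alpha$-stable for a branching operation if and only if, for all test functions $f$,*

$$G_\Phi[1-f]=\exp\Big\{-b_0[f]-\int_{\mathbb S}\int_0^\infty\big(1-e^{-(r\cdot k)_0[f]}\big)\,\theta_\alpha(\mathrm dr)\,\sigma(\mathrm dk)\Big\}. \tag{5}$$

*Here $b\in\mathbb K$ satisfies $b_t[f]=e^{\alpha t}b_0[f]$, and $\sigma$ is a measure on $\mathbb S$ for which the integral is finite for all test functions. Every such pair $(b,\sigma)$ occurs, and it is determined by the law of $\Phi$. Equivalently,*

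$$\Phi\overset{\mathcal D}{=}\Pi_b+\sum_{k\in\Psi}\Pi_k, \tag{6}$$

*where $\Psi$ is a Poisson process on $\mathbb K_0$ with intensity $\Lambda=\sigma\otimes\theta_\alpha$, and the summands are independent given $\Psi$.*

*Proof. Sufficiency.* The image of $\Lambda$ under $k\mapsto a\cdot k$ is $a^\alpha\Lambda$. Taking $f=\frac12\mathbf 1_B$ in (5) therefore shows that $\int k_n\{\varphi(B)>0\}\,\Lambda(\mathrm dk)<\infty$ for all $n\in\mathbb Z$. By Lemma 4(i), the convolution $\zeta$ of $b$ and all $k\in\Psi$ lies in $\mathbb K$ a.s. It is $\mathrm{St}\alpha\mathrm S$ by the mapping and superposition theorems for Poisson processes. So $\Pi_\zeta$ is stable. It has the form (6), and its p.g.fl. is (5).

*Necessity.* Let $\mu$ be the entrance law constructed from $\Phi$ in Theorem 2. Each $\mu_t$ is infinitely divisible. It is therefore the law of the sum of a Poisson process on $S\setminus\{0\}$, whose intensity is its KLM measure [5, Section 10.2]. Give each of these Poisson clusters an independent uniform mark, shared by all its particles. The resulting laws satisfy

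$$\tilde\mu_t[f]=\int_0^1\mu_t[f(\cdot,u)]\,\mathrm du,$$

so they form an entrance law for the marked operation. Apply Lemma 5 to its directing element. This gives random elements $\zeta^A\in\mathbb K$ such that, in every realisation, $A\mapsto\ell(\zeta^A)$ is countably additive on all Borel sets.

By (4), $\zeta^A$ is a.s. a function of the chain $\Phi^A$, namely its directing element. Under $\tilde\mu$ these chains are independent for disjoint sets. If $A$ has Lebesgue measure $|A|>0$, then $\Phi^A$ has entrance law $|A|^{1/\alpha}\cdot\mu$. Hence $u\mapsto\ell(\zeta^{[0,u]})$ is a subordinator with countably many coordinates.

By the Lévy–Itô decomposition, it consists of a deterministic drift and jumps at Poisson times $u_i$. The jump at $u_i$ is $\ell(\zeta^{\{u_i\}})$, and the drift is $\ell(\zeta^{[0,1]\setminus\{u_1,u_2,\dots\}})$. Both lie in $\ell(\mathbb K)$. Consequently $\zeta=\zeta^{[0,1]}$ is the convolution of a fixed $b\in\mathbb K$ and the points of a Poisson process on $\mathbb K\setminus\{0\}$, with some intensity $\Lambda$.

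Now $\zeta^{[0,u]}\overset{\mathcal D}{=}u^{1/\alpha}\cdot\zeta$. Compare the drifts and Lévy measures of the two sides. We find that $\ell(a\cdot b)=a^\alpha\ell(b)$, and that the image of $\Lambda$ under $k\mapsto a\cdot k$ is $a^\alpha\Lambda$. It follows that

$$\int F_j(k,r)\,\Lambda(\mathrm dk)=\frac{r^\alpha}{\alpha}\int\big(1-e^{-k_0[f_j]}\big)\Lambda(\mathrm dk)<\infty, \tag{7}$$

so $\Lambda$ is carried by $\mathbb K_0$. Put $\sigma(\cdot)=\Lambda(\cdot\times[1,\infty))$. By (7), $\int F_j(k,1)\,\sigma(\mathrm dk)<\infty$ for all $j$, so $\sigma$ is $\sigma$-finite. Homogeneity now gives $\Lambda=\sigma\otimes\theta_\alpha$.

*Uniqueness.* By Theorem 2, the law of $\Phi$ determines that of $\ell(\zeta)$. Its drift and Lévy measure determine $b$ and $\Lambda$. ∎

If $c=\sigma(\mathbb S)$ is positive and finite, the points of $\Psi$ are $(c/\gamma_i)^{1/\alpha}\cdot\varepsilon_i$. Here $\gamma_i$ are the points of a unit Poisson process on $\mathbb R_+$, and the $\varepsilon_i$ are i.i.d. with law $\sigma/c$. So (6) is a LePage series.

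## 4. Clans and cluster representation

We now describe the terms of (6). By Kolmogorov's theorem, the chain of an entrance law can be enriched by recording the parent in $\Phi_{n+1}$ of each particle of $\Phi_n$. Particles at the same position are told apart by auxiliary labels. The result is a *forest*. Two particles belong to the same *clan* if they have a common ancestor. Write

$$q_m^f(\varphi)=1-\prod_{x\in\varphi}\big(1-V_mf(x)\big)$$

for the probability that $\varphi$ has a flagged descendant at time $m$.

**Definition 7.** An element $L\in\mathbb K\setminus\{0\}$ is a *single clan* if its forest a.s. has at most one clan.

A *clan intensity* is a family $Q=(Q_t)_{t\in\mathbb R}$ of measures on $S\setminus\{0\}$, finite on the sets $\{\varphi(B)>0\}$, such that $Q_{t+u}P_u=Q_t$ on $S\setminus\{0\}$ and

$$\lim_{m\to\infty}\int q_m^f(\varphi)^2\,Q_{n+m}(\mathrm d\varphi)=0 \tag{8}$$

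for all integers $n\ge0$ and test functions $f$. We write $\mathrm{Po}(Q)$ for the entrance law with KLM measures $Q_t$.

**Theorem 8 (Unique factorisation).** *The cone $\mathbb K$ consists exactly of the locally finite convolutions*

$$k=\mathrm{Po}(Q)*L_1*L_2*\cdots \tag{9}$$

*where $Q$ is a clan intensity and $(L_j)$ is a countable, possibly empty, family of single clans. The representation is unique up to the order of the $L_j$. Under $\mathrm{Po}(Q)$, the configurations of the clans at level $n$ form a Poisson process with intensity $Q_n$.*

*Proof. Sufficiency.* Consider any infinitely divisible entrance law, with KLM measures $Q_t$. Let $M_m=1-q^f_m(\Phi_{n+m})$. The p.g.fl. of the Poisson process of clusters gives

$$\frac{\mathbf EM_m^2}{(\mathbf EM_m)^2}=\exp\int (q_m^f)^2\,\mathrm dQ_{n+m}.$$

By (4), $M_m\to e^{-\zeta_n[f]}$. So the entrance law is extreme if and only if (8) holds. Lemma 4(i) now shows that (9) lies in $\mathbb K$.

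*Necessity.* Take the forest of $k\in\mathbb K$. Give each clan an independent uniform mark, shared by all its particles. The clans meeting the levels $n\ge m$ are determined by the forest at these levels. Hence the marked forest below level $m$ is still generated by independent branching, and we obtain a chain for the marked operation.

Condition on the tail of this chain. Almost surely, the conditional entrance law is extreme, and under it particles with equal marks belong to the same clan. Its unmarked projection equals $k$ a.s., because the projections have mean $k$ and $k$ is extreme. Fix one conditional law with these properties and apply Lemma 5.

At most countably many marks $u_1,u_2,\dots$ occur with positive probability. Each $L_j=k^{\{u_j\}}$ is a single clan. Let $A$ be the set of the remaining marks. Splitting $A$ along dyadic intervals writes $\Phi_n^A$ as a sum of independent processes. These form a null array, since no mark in $A$ occurs with positive probability. So $k^A$ is infinitely divisible [13, Chapter 4]. It is also extreme, so the first part of the proof gives $k^A=\mathrm{Po}(Q)$ for a clan intensity $Q$. This proves (9).

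*The clans of $\mathrm{Po}(Q)$.* Take $f=\frac12\mathbf 1_B$. The probability that two different particles of $\varphi$ have descendants in $B$ at time $m$ is at most the square of the probability that at least one does. It is therefore at most $4q_m^f(\varphi)^2$.

Partition the particles of $\Phi_n$ in $B$ according to the Poisson cluster at level $n+m$ from which they descend. By (8), with probability tending to one this is also their partition by ancestors at level $n+m$. For large $m$ the latter is the partition into clans. The descendants of the clusters form a Poisson process with intensity $Q_n$, which proves the last assertion.

*Uniqueness.* The configurations of the clans at level $n$ form a point process on $S\setminus\{0\}$ whose law is determined by $k$. Let $h\ge0$ be a bounded function vanishing outside some set $\{\varphi(B)>0\}$. Under (9), the p.g.fl. of this process at $1-zh$ is the entire function

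$$e^{-z\langle h,Q_n\rangle}\prod_j\big(1-z\langle h,L_{j,n}\rangle\big).$$

Its zeros determine $\sum_j(1-e^{-\langle h,L_{j,n}\rangle})$. As $h$ varies, the uniqueness of Lévy measures determines the laws $L_{j,n}\neq\delta_0$, with their multiplicities. Letting $n\to\infty$ determines the $L_j$, and then $Q$. ∎

The element $b$ in Theorem 6 is an $n$th convolution power in $\mathbb K$ for every $n$. Multiplicities in (9) are finite, so $b$ contains no single clans. Thus $\Pi_b$ is always a Poisson system of clans.

Single clans are excluded altogether by either of the following conditions.

**(D)** $\sup_xV_nf(x)\to0$ as $n\to\infty$, for every test function $f$.

**(D′)** $\inf_x\mathbf P\{e^{-1}\circ\delta_x=0\}>0$.

**Corollary 9 (Cox cluster representation).** *Assume (D) or (D′). Then $\mathbb K$ is isomorphic to the convex cone of clan intensities. A point process is $\alpha$-stable if and only if it is the sum of the points of a Cox process on $S\setminus\{0\}$ directed by $Q_0$, where $Q$ is a $\mathrm{St}\alpha\mathrm S$ random clan intensity.*

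*Proof.* Suppose that $L$ is a single clan. Choose a level $n$ and a test function $f$ such that some particle of $\Phi_n$ is flagged with probability $p\in(0,1)$. Let $N_m$ count the particles of $\Phi_m$ with a flagged descendant. Given $\Phi_m$, this is a sum of independent Bernoulli variables.

By (4), $\mathbf P\{N_m\ge1\mid\Phi_m\}\to p$. Since there is only one clan, $\mathbf P\{N_m\ge2\mid\Phi_m\}\to0$ in probability. The largest Bernoulli parameter cannot be small, for otherwise the particles could be split into two groups, each succeeding with probability at least $p/3$. Hence the other parameters have a sum tending to $0$, and the largest one tends to $p$, in probability. This contradicts (D).

Under (D′), the particle with the largest parameter is childless with conditional probability bounded away from zero. On that event $\mathbf P\{N_{m-1}\ge1\mid\Phi_{m-1}\}$ tends to $0$ in probability, whereas by (4) it tends to $p$. This is again a contradiction. Now apply Theorems 2 and 8. ∎

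We turn to the conjecture of [23]. Say that the operation *comes from a superprocess* if there is a measure-valued branching operation $\bullet$ such that

$$\mathbf Ee^{-\langle f,\,e^{-t}\bullet\lambda\rangle}=e^{-\langle V_tf,\lambda\rangle},\qquad 0\le f\le1.$$

**Corollary 10.** *Assume (D), and suppose that the operation comes from a superprocess. Then $\Phi$ is $\alpha$-stable if and only if it is a Cox process on $X$ directed by a random measure that is $\alpha$-stable for $\bullet$.*

*Proof.* Let $k\in\mathbb K$. By (4) and (D), there is a realisation of its chain such that $\langle V_mf_j,\Phi_m\rangle\to k_0[f_j]$ for all $j$. So $k_0$ is the weak limit of the Cox processes directed by $e^{-m}\bullet\Phi_m$. The Cox laws form a weakly closed convex set [13, Chapter 4]. Therefore $k_0$ is Cox, and so is every stable law.

If a Cox process is directed by $\lambda$, its image under $a\,\circ$ is directed by $a\bullet\lambda$. The law of the directing measure is unique, so (1) holds for the process exactly when it holds for $\lambda$. ∎

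**Example 11 (The conjecture fails in general).** Let $X$ be a single point. At rate $4$, a particle is replaced by no particles with probability $3/4$, or by three with probability $1/4$. Then $\partial_tV=-(V+3V^2-V^3)$, and (D) holds. By [22] or Theorem 16, the non-zero stable laws have $G[1-u]=\exp\{-cA(u)^\alpha\}$, where

$$\frac{A'(u)}{A(u)}=\frac1{u+3u^2-u^3}.$$

The analytic continuation of $G[1-u]$ tends to $0$ as $u\uparrow(3+\sqrt{13})/2$. For a mixed Poisson law, $G[1-u]$ is a Laplace transform, which is analytic and positive on $(0,\infty)$. So none of these laws is Cox.

**Example 12 (Single clans are needed).** Let $X=\mathbb R$ and $e^{-t}\circ\delta_x=\delta_{x-t}$. Then $\mathbb K=\mathcal N$, and every particle is a single clan. Formula (6) gives the decorated Poisson processes with exponential intensity of [6, 16].

## 5. Linearisation by the mean semigroup

Let $T_tf(x)=\mathbf E\langle f,e^{-t}\circ\delta_x\rangle$, so that $V_tf\le T_tf$. Let $\mathbb H$ be the cone of families $\eta=(\eta_t)_{t\in\mathbb R}$ of Radon measures on $X$ with $\eta_{t+u}T_u=\eta_t$. It is scaled by shifting the level. With $\|\cdot\|$ now the supremum norm, consider the following condition.

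**(L)** The function $T_11$ is bounded. There is a non-decreasing $\epsilon:\mathbb R_+\to[0,1]$ with $\epsilon(0+)=0$ such that

$$V_1g\ge\big(1-\epsilon(\|g\|)\big)T_1g,\qquad 0\le g\le1.$$

For every test function $f$, we have $\|T_nf\|\to0$ and $\sum_n\epsilon(\|T_nf\|)<\infty$.

**Theorem 13.** *Under (L), passing to intensity measures is an isomorphism of $\mathbb K$ onto $\mathbb H$. A point process $\Phi$ is $\alpha$-stable if and only if*

$$G_\Phi[1-f]=\mathbf E\exp\Big\{-\lim_{m\to\infty}\langle V_mf,\eta_m\rangle\Big\}$$

*for a $\mathrm{St}\alpha\mathrm S$ random element $\eta$ of $\mathbb H$, whose law is unique.*

*Proof.* Iterating (L) gives

$$c(g)\,T_mg\le V_mg\le T_mg,\qquad c(g)=\prod_{n\ge0}\big(1-\epsilon(\|T_ng\|)\big). \tag{10}$$

For a test function $f$, we have $c(sf)\to1$ as $s\downarrow0$, and $c(V_mf)\to1$ as $m\to\infty$.

*Finite intensity.* Let $k\in\mathbb K$. Condition (D) holds, so (4) gives $\langle V_mf,\Phi_m\rangle\to k_0[f]$. By (10), for small $s,s'>0$,

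$$\frac{k_0[s'f]}{s'}\le\liminf_m\langle T_mf,\Phi_m\rangle\le\frac{k_0[sf]}{s\,c(sf)}.$$

As $s'\downarrow0$, the left side tends to $\mathbf E\langle f,\Phi_0\rangle$, which is therefore finite. The same applies to every $a\cdot k$. So the intensity measures of $k$ form an element $\eta\in\mathbb H$.

*Injectivity.* Put $g=V_mf$. By tail triviality,

$$\langle T_jg,\Phi_{m+j}\rangle=\mathbf E[\langle g,\Phi_m\rangle\mid\mathcal F_{m+j}]\to\langle g,\eta_m\rangle .$$

Also $\langle V_jg,\Phi_{m+j}\rangle\to k_0[f]$. By (10), $k_0[f]$ lies between $c(g)\langle g,\eta_m\rangle$ and $\langle g,\eta_m\rangle$. Arguing in the same way at any level, we obtain

$$k_n[f]=\lim_{m\to\infty}\langle V_{m-n}f,\eta_m\rangle. \tag{11}$$

*Surjectivity.* Let $\eta\in\mathbb H$. Start a Poisson process with intensity $\eta_m$ at level $m$ and run it down to level $n\in\mathbb Z$. The result has intensity $\eta_n$ and p.g.fl. $\exp\{-\langle V_{m-n}f,\eta_m\rangle\}$. Since $V_1\le T_1$, the expression $\langle V_{m-n}f,\eta_m\rangle$ decreases in $m$. So these processes converge weakly to a law $\mu_n$ with intensity at most $\eta_n$.

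All these p.g.fl.'s are 1-Lipschitz in $L^1(\eta_n)$. The convergence therefore extends to all $[0,1]$-valued $f\in L^1(\eta_n)$. In particular $\mu_{n+1}[V_1f]=\mu_n[f]$, so $\mu$ is an entrance law. By (10), $\mu_n[sf]\ge s\,c(sf)\langle f,\eta_n\rangle$, so the intensity of $\mu_n$ is exactly $\eta_n$.

Let $\zeta$ direct $\mu$. The intensities of $\zeta$ have mean $\eta$, so (11) and dominated convergence give

$$\mathbf E\zeta_n[f]=\mu_n[f]=-\log\mathbf Ee^{-\zeta_n[f]}.$$

Equality in Jensen's inequality makes $\zeta$ deterministic, and so $\mu\in\mathbb K$. The last assertion follows from (11) and Theorem 2. ∎

**Example 14 (Subcritical branching with motion).** Let the particles follow any conservative Feller process with semigroup $R_t$. At rate one, each is replaced on the spot by offspring with law $(p_j)$, generating function $H$ and mean $1-\rho<1$. Then $T_t=e^{-\rho t}R_t$.

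The function $\kappa(u)=1-\rho-(1-H(1-u))/u$ is non-decreasing, and the Feynman–Kac formula gives $V_1g\ge e^{-\kappa(\|g\|)}T_1g$. The series $\sum_n\kappa(e^{-\rho n})$ converges if and only if $\sum_jp_j\,j\log j<\infty$ [2, Chapter I]. In that case (L) holds. The cone $\mathbb K$ then consists of the entrance laws of the motion, weighted by $e^{\rho t}$, and depends on the offspring law only through $\rho$. The moment condition cannot be dropped from Theorem 13, since without it the Yaglom law on a one-point space has infinite mean.

Without motion we recover the cone of Radon measures of [7, 23]. If instead $X$ is compact and the motion is uniformly ergodic with invariant law $\pi$, then $\mathbb K=\mathbb R_+$. The non-zero stable processes are then exactly those with

$$G_\Phi[1-f]=\exp\Big\{-c\,\big(\lim_m e^{\rho m}\langle V_mf,\pi\rangle\big)^{\alpha/\rho}\Big\},\qquad c>0,\quad \alpha\le\rho.$$

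## 6. Stability for discrete semigroups

We return to a general semigroup $S$ and write $p_t(s,y)=P_t(s,\{y\})$. Call a scaling

- *continuous* if $p_t(s,s)\to1$ as $t\downarrow0$, for all $s$;
- *contracting* if $p_t(s,0)\to1$ as $t\to\infty$, for all $s$;
- *discrete* if it is continuous and $p_t(s,0)>0$ for all $s$ and all $t>0$.

If $S$ is countable, each function $t\mapsto p_t(s,y)$ of a continuous scaling is either strictly positive or identically zero on $(0,\infty)$ [4, Part II]. So a continuous contracting scaling on a countable semigroup is discrete.

An *atom* is a non-zero element that is not a sum of two non-zero elements.

**Theorem 15.** *If $S$ admits a discrete scaling, then every element of $S$ is a finite sum of atoms, uniquely up to order. In particular, a countable commutative semigroup with a neutral element admits a continuous contracting scaling if and only if it has a basis.*

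*Proof.* A countable semigroup with a basis can be scaled by thinning. Conversely, take a discrete scaling and put $\chi_t(s)=p_t(s,0)$.

*No inverses.* Let $s+s'=0$. For small $t$, the element $e^{-t}\circ(s+s')$ equals $s$ with probability at least $p_t(s,s)\chi_t(s')>0$. It also equals $0$ a.s., so $s=0$. Consequently $\chi_t(s+s')=\chi_t(s)\chi_t(s')$ for all $s,s'$.

*Cancellation.* Let $a+c=b+c$, fix $t>0$ and put $\lambda=P_t(a,\cdot)-P_t(b,\cdot)$. Write $P_t(c,\cdot)=\chi_t(c)\delta_0+R$. Then $\chi_t(c)\lambda=-\lambda*R$.

The norm $\|\lambda\|_u=\int\chi_u\,\mathrm d|\lambda|$ is submultiplicative under convolution. As $u\downarrow0$ we have $\chi_u\to0$ on $S\setminus\{0\}$, and so $\|R\|_u<\chi_t(c)$ for small $u$. This forces $\lambda=0$. Letting $t\downarrow0$ gives $a=b$.

*Existence of factorisations.* Fix $s$, and choose $t_0>0$ such that $p_t(s,s)>3/4$ for $t\le t_0$. Let $s=a+b$ with $a\ne0$. By cancellation, $p_t(s,s)\le\max_yp_t(a,y)$. Hence $\chi_t(a)\notin[1/4,3/4]$ for $t\le t_0$.

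The function $t\mapsto\chi_t(a)$ vanishes at $0$. It is continuous, because $|\chi_{t+h}(a)-\chi_t(a)|\le1-p_h(a,a)$. Therefore $\chi_{t_0}(a)<1/4$. If $s$ is a sum of $n$ non-zero elements, then $0<\chi_{t_0}(s)\le4^{-n}$. So $n$ is bounded, and a longest decomposition of $s$ consists of atoms.

*Uniqueness.* For an atom $y$,

$$p_t(s+s',y)=p_t(s,y)\chi_t(s')+\chi_t(s)p_t(s',y).$$

Thus $s\mapsto p_t(s,y)/\chi_t(s)$ is additive. Suppose that $\sum_im_iy_i=\sum_in_iy_i$ for distinct atoms $y_1,\dots,y_l$. Then

$$\sum_i\frac{m_i-n_i}{\chi_t(y_i)}\,p_t(y_i,y_j)=0,\qquad j=1,\dots,l.$$

The matrix $(p_t(y_i,y_j))$ tends to the identity as $t\downarrow0$, so it is invertible for small $t$. Hence $m_i=n_i$ for all $i$. ∎

So the basis assumed in [7] entails no loss of generality. On a countable semigroup, every discrete scaling is a branching operation on the set of atoms. It satisfies (A), because $p_t(y,y)>0$. Its stable laws are the a.s. finite processes of Theorem 6.

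Now let $S$ be finitely generated, with a continuous contracting scaling. Then $S=\mathbb Z_+^d$, and the scaling is a branching process with $d$ types that dies out. Write $i\to j$ if a particle of type $i$ can have a descendant of type $j$. This is then possible at every positive time. Group the types into communicating classes.

Starting from a class $C$, the particles with types in $C$ form an irreducible branching process that dies out. So its mean matrix $M_C$ at time $1$ has finite positive entries and Perron root $e^{-\rho_C}\le1$. Infinite entries are excluded by truncating the offspring.

Call $C$ *persistent* if $\rho_C>0$ and

$$\sup_m\frac{V_m1(i)}{V_m\mathbf 1_C(i)}<\infty,\qquad i\in C.$$

In words, the probability that the population survives is comparable to the probability that it survives within $C$. Let $I$ be the set of persistent classes, and $\Delta$ the unit simplex in $\mathbb R_+^I$.

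**Theorem 16.** *For $C\in I$, the process started from a type in $C$ and conditioned to survive until time $m$ converges in law as $m\to\infty$. Denote the generating function of the limit by $1-A_C(z)$; it does not depend on the starting type in $C$. The cone $\mathbb K$ is $\mathbb R_+^I$, with*

$$a\cdot y=(a^{\rho_C}y_C)_{C\in I},\qquad \mathbf Ez^{\Pi_y}=\exp\Big\{-\sum_{C\in I}y_CA_C(z)\Big\}.$$

*The $\alpha$-stable laws on $S$ are exactly those with generating function*

$$\exp\Big\{-\sum_{C:\,\rho_C=\alpha}b_CA_C(z)-\int_\Delta\int_0^\infty\Big(1-e^{-\sum_Cr^{\rho_C}y_CA_C(z)}\Big)\theta_\alpha(\mathrm dr)\,\sigma(\mathrm dy)\Big\}. \tag{12}$$

*Here the sums run over persistent classes, $b_C\ge0$, and $\sigma$ is a finite measure carried by $\{y\in\Delta:y_C=0\text{ whenever }\rho_C\le\alpha\}$. The parameters are unique. Non-zero $\alpha$-stable laws exist if and only if $\alpha\le\rho_C$ for some $C\in I$.*

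*Proof.* Fix a class $C$. Let $|\cdot|$ be the maximum norm, and $v$ the right Perron vector of $M_C$ with $|v|=1$. For $f$ with values in $[0,1]$, let $u_m(f)$ be the restriction of $V_mf$ to $C$. We use three elementary facts.

(a) There is $c>0$ such that $V_1g(i)\ge c\,g(j)$ whenever $i\to j$.

(b) If $g$ vanishes outside $C$, then $V_1g=M_Cg+o(|g|)$ on $C$ as $|g|\to0$.

(c) If non-zero non-negative vectors satisfy $u_{m+1}=M_Cu_m+o(|u_m|)$, then $u_m/|u_m|\to v$ and $|u_{m+1}|/|u_m|\to e^{-\rho_C}$.

Fact (c) follows from the Perron–Frobenius theorem, since $u_{m+l}=M_C^lu_m+o(|u_m|)$ for each fixed $l$; cf. [11]. By (b), it applies to $u_m(\mathbf 1_C)$.

*Splitting an element of $\mathbb K$.* Let $k\in\mathbb K$. Condition (D) holds, so $k_n[1]<\infty$ by Corollary 9. Flag the particles at level $n$ using $f$. Finitely many are flagged, and each ancestral line changes class finitely often. So the number $N_m^C$ of their level-$m$ ancestors with types in $C$ is eventually constant.

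By Hunt's lemma and tail triviality, $\mathbf P\{N_m^C=0\mid\mathcal F_m\}$ converges a.s. to a constant, which we denote by $e^{-k_n^C[f]}$. Since $V_mf\to0$,

$$\sum_{i\in C}\Phi_m(i)\,V_{m-n}f(i)\to k^C_n[f]\quad\text{a.s.},\qquad k_n[f]=\sum_Ck_n^C[f]. \tag{13}$$

Only for finitely many $m$ does a flagged particle have its level-$(m+2)$ ancestor in $C$ and its level-$m$ ancestor outside $C$. The same argument therefore gives

$$\sum_{i\in C}\Phi_{m+2}(i)\,V_2\big(\mathbf 1_{C^c}V_{m-n}f\big)(i)\to0\quad\text{a.s.} \tag{14}$$

*Identifying the parts.* Suppose that $k_n^C[f]>0$, and abbreviate $u_l=u_l(f)$. Let $w_l$ be the restriction of $V_1(\mathbf 1_{C^c}V_lf)$ to $C$. By (a), (13) and (14), $|w_l|=o(|u_{l+2}|)$. Since $V_1$ is monotone and subadditive, (b) yields

$$u_{l+1}=M_Cu_l+o(|u_l|)+o(|u_{l+2}|).$$

In particular, $|u_{l+1}|\le K|u_l|+o(|u_{l+2}|)$ for some $K\ge1$. If $|u_{l+1}|>2K|u_l|$ for some large $l$, this inequality passes to $l+1$ and all later indices. That is impossible, because $|u_l|\le1$. Hence $|u_{l+2}|=O(|u_l|)$, and (c) applies.

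Suppose now that $k^C\ne0$, and put $Z_m=\sum_{i\in C}\Phi_m(i)v_i$. Taking $f=1$ shows that $Z_m|u_m(1)|$ converges to a constant $y_C>0$. If $k_n^C[f]>0$, then $Z_m|u_{m-n}(f)|\to k_n^C[f]$. If $k_n^C[f]=0$, then (a) and (13) give $Z_m|u_{m-n-1}(f)|\to0$. In both cases the limit

$$A_C(1-f)=\lim_{l\to\infty}\frac{V_lf(i)}{V_l1(i)},\qquad i\in C,$$

exists and does not depend on $i$ or $k$. Moreover,

$$k_n^C[f]=y_Ce^{\rho_Cn}A_C(1-f),\qquad A_C(1-V_1f)=e^{-\rho_C}A_C(1-f). \tag{15}$$

Since $y_CA_C(1-f)\le k_0[f]\to0$ as $f\to0$, the function $1-A_C$ is the generating function of a probability law. This law is the asserted conditional limit. Iterating (15) and using $V_m1\to0$ shows that $\rho_C>0$.

As $k^C\ne0$, with positive probability some particle has its type and the types of all its ancestors in $C$. So $k_n^C[\mathbf 1_C]>0$ for some $n$, and $A_C(1-\mathbf 1_C)>0$. Thus $C$ is persistent.

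*Every persistent class occurs.* Let $C\in I$, $i\in C$ and $a_m=|u_m(\mathbf 1_C)|$. Start a Poisson number of type-$i$ particles, with mean $1/a_m$, at level $m$. At level $n$ the p.g.fl. is $\exp\{-V_{m-n}f(i)/a_m\}$. If $f\le\min_jV_l1(j)$, persistence and (c) give

$$\limsup_{m\to\infty}\frac{V_{m-n}f(i)}{a_m}\le K'e^{-\rho_C(l-n)},$$

with $K'$ independent of $l$. So the laws are tight at each level, and a subsequence converges to an entrance law.

This law contains only types accessible from $C$. It contains types in $C$ with positive probability, because $V_m\mathbf 1_C(i)/a_m\to v_i>0$. All ancestors of such particles have types in $C$. So one of its extreme components $k$ has $k^C\ne0$.

By (15), for every $y\ge0$ the functionals $ye^{\rho_Cn}A_C(1-f)$ define an entrance law. By (13), it divides a convolution power of $k$. By Lemma 4(ii), it lies in $\mathbb K$.

*Conclusion.* We have $A_C(1-\mathbf 1_C)>0$, while $A_C(1-\mathbf 1_{C'})=0$ unless $C'$ is accessible from $C$. So the functions $A_C$ are linearly independent, and $\mathbb K=\mathbb R_+^I$. A measurable one-parameter group of automorphisms of $\mathbb R_+^I$ is diagonal, and (15) identifies its exponents as $\rho_C$.

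Every non-zero orbit meets $\Delta$ exactly once, so $\Delta$ may serve as the sphere in Theorem 6. The condition on $b$ says that $b_C=0$ unless $\rho_C=\alpha$. The integral in (12) is finite exactly when $\sigma$ is finite and $y_C=0$ holds $\sigma$-a.e. for all $C$ with $\rho_C\le\alpha$. ∎

Thus every stable law on a finitely generated semigroup is a compound Poisson mixture directed by a non-negative operator-stable vector.

**Example 17.** The additive semigroup $\{0,2,3,4,\dots\}$ has no continuous contracting scaling, since $2+2+2=3+3$.

On $\mathbb Z_+^2$, let type 1 turn into type 2 at rate $\rho_1$, and let type 2 die at rate $\rho_2$. The class $\{2\}$ is always persistent, and $\{1\}$ is persistent exactly when $\rho_1<\rho_2$. If $\rho_1\ge\rho_2$, the only stable laws are the Steutel–van Harn laws on the second axis. If $\rho_1<\rho_2$, then

$$A_{\{2\}}(z)=1-z_2,\qquad A_{\{1\}}(z)=1-\frac{(\rho_2-\rho_1)z_1+\rho_1z_2}{\rho_2}.$$

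For every $\alpha<\rho_1$, formula (12) then gives a family of stable laws indexed by the finite measures on a segment.
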